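# Timed automata with any number of clocks: canonical form, polynomial-time learning, and unambiguous inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every deterministic timed language has a canonical deterministic timed automaton that has both the fewest clocks and the smallest maximal constant. We show that this automaton can be learned from ordinary membership and equivalence queries, in time polynomial in the standard bound on the region graph. For a fixed number of clocks and unary constants, this is polynomial time. Earlier learners for this class are exponential in the number of locations. The same technique shows that inclusion, equivalence and universality are PSPACE-complete for unambiguous timed automata with any number of clocks. Decidability was previously known for one clock.

## 1. Introduction

Timed automata (TAs) are those of Alur and Dill [1], on finite words with non-decreasing timestamps. Guards are conjunctions of comparisons of one clock with a natural number. Clocks are reset to zero, and there are no silent transitions. A DTA is a deterministic TA; we count a rejecting sink among its locations. A TA is *unambiguous* if every word has at most one accepting run.

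For a TA over $\Sigma$ with $n$ locations, $k$ clocks and constants at most $K$, put

$$\rho(k,K)=k!\,2^k(2K+2)^k,\qquad R=n\,\rho(k,K).$$

There are at most $\rho(k,K)$ clock regions [1]. We call $R$ the *region bound*.

### Previous results

**Canonical forms.** Doveri, Ganty and Srivathsan gave a Myhill–Nerode theorem, a canonical automaton and a learner for TAs with integer resets [10], and then for one-clock DTAs [11]. For general DTAs, Bojańczyk and Lasota [6] gave a machine-independent characterization. Their minimal automata belong to the larger class of timed register automata. Waga [19] gave a characterization using symbolic words, which does not yield a canonical DTA (see the discussion in [11]). The least number of clocks is computable by the separability theorem of [8].

**Learning.** The difficulty is that resets cannot be observed. The one-clock learner of [2] is polynomial when the teacher reveals resets, and exponential otherwise. The one-clock learner of [20] delegates the choice of resets to an SMT solver. For general DTAs, Waga's query bound [19] is exponential in the number of locations and doubly exponential in the number of clocks. The learner of [17] is also exponential, and it must be told the number of clocks. To my knowledge, no polynomial-time learner with the standard teacher was known even for one clock.

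**Inclusion.** Universality of TAs is undecidable [1]. Inclusion $L(A)\subseteq L(B)$ is decidable when $B$ has one clock [13]. It is in EXPSPACE when $B$ has one clock and is unambiguous [12]. I know of no earlier decidability result for unambiguous $B$ with two or more clocks.

Unambiguous TAs are more expressive than DTAs. The language "some event occurs exactly one time unit before the last event" has no DTA [8], but an unambiguous TA can guess the last such event.

For weighted register automata, [5] places equivalence between PSPACE and EXPTIME and leaves its exact complexity open.

### New results

A language is *$K$-invariant* if membership depends only on the letters and on how differences of timestamps compare with $0,\dots,K$. The Nerode equivalence $\approx_L$ is defined in Section 3. A *scheme* (Section 2.3) is a multi-clock version of the acceptors of [10].

**Theorem A (canonical form).** A timed language $L$ is recognized by a DTA if and only if it is $K$-invariant for some $K$ and $\approx_L$ has finite index. In that case:

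1. The classes of $\approx_L$ are the states of a canonical scheme for $L$. The equivalence $\approx_L$ is coarser than the state equivalence of every scheme for $L$.
2. The ordinary DTA $A_L$ obtained from this scheme has both the least number of clocks $k_L$ and the least maximal constant $K_L$ among all DTAs for $L$.
3. $A_L$ is computable from any DTA for $L$ in time polynomial in its size and region bound.

**Theorem B (learning).** There is a deterministic algorithm that, given only $\Sigma$, learns $A_L$ from membership and equivalence queries. Suppose $L$ has a DTA with $k\ge1$ clocks and region bound $R$. Then the algorithm asks $O(|\Sigma|R^5)$ equivalence queries. Its running time is polynomial in $R$, $|\Sigma|$ and the bit length of the longest counterexample. Every hypothesis is a DTA with at most $\max(1,k_L)$ clocks and constants at most $K_L$.

**Theorem C (inclusion and equivalence).** The following problems are PSPACE-complete, with constants in binary and any number of clocks or registers.

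1. Inclusion $L(A)\subseteq L(B)$, where $A$ is any TA and $B$ is unambiguous. More generally, $B$ may have at most $r$ accepting runs per word, with $r$ given in unary.
2. Universality and equivalence of unambiguous TAs.
3. Equivalence of $\mathbb Q$-weighted TAs.
4. Equivalence of $\mathbb Q$-weighted register automata over ordered or equality atoms, in the sense of [5].

Problems 1–3 are in polynomial time when the number of clocks and $r$ are fixed and constants are unary.

The characterization that opens Theorem A is a variant of that in [6]. The new content of that theorem is items 1–3.

### The main idea

Suppose we track only a few timestamps of a prefix. We can move all future events as late as possible without changing their positions relative to the tracked timestamps. Their positions relative to the *untracked* timestamps are then forced. So even a wrong guess about the resets gives a well-defined residual, and one membership query evaluates it. For a DTA, there are only polynomially many such residuals in terms of $R$. For a weighted TA, they satisfy a linear relation.

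We also use ideas from elsewhere: rescalings [6, 10], memorable values [4], query learning and counterexample analysis [3, 14], and run counting [15, 16, 18]. The alternating sum in Lemma 9 is related to the "cogs" of [5].

## 2. Preliminaries

### 2.1 Words and types

A timed word is $u=t_0(a_1,t_1)\cdots(a_m,t_m)$ with $t_0\le\dots\le t_m=\operatorname{end}(u)$. The $t_i$ are its *instants*. We allow any real start time $t_0$, at which all clocks are zero. A language is thus a translation-invariant function $L$ from words to $\{0,1\}$.

A *continuation from $e$* is a sequence $(b_1,s_1)\cdots(b_l,s_l)$ with $e\le s_1\le\dots\le s_l$. A continuation of $u$ is one from $\operatorname{end}(u)$. The *phase* of a real number is its class modulo $1$.

Two tuples of reals have the same *type*, written $x\cong y$, if $x_i-x_j$ and $y_i-y_j$ compare in the same way with every integer, for all $i,j$. When words or continuations occur in such a comparison, their letters must also agree. Finite sets are listed in increasing order.

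A *rescaling* is an increasing bijection $\pi$ of $\mathbb R$ with $\pi(t+1)=\pi(t)+1$. We use three elementary facts.

* $x\cong y$ if and only if some rescaling maps $x$ to $y$. To construct one, send $x_i+z$ to $y_i+z$ for $z\in\mathbb Z$ and interpolate linearly.
* Every type is convex.
* A $p$-tuple can be *normalized* to a tuple of the same type in $\frac1p\mathbb Z$. Translate its first entry to $0$, and replace the distinct fractional parts, in order, by $0,\frac1p,\frac2p,\dots$.

Write $u\sim_Ku'$ if the letters agree and, for $i<j$, the differences $t_j-t_i$ and $t'_j-t'_i$ compare in the same way with $0,\dots,K$. So $K$-invariance means being constant on $\sim_K$-classes. A TA with constants at most $K$ admits the same transition sequences on $\sim_K$-equivalent words.

Note that $u\cong u'$ implies $u\sim_Ku'$. Shortening every delay above $K+1$ to $K+1$ also preserves $\sim_K$.

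After a run on $u$, call a clock *active* if its value is at most $K$. The other clocks exceed $K$ until they are reset. Hence:

> **(D)** The transition sequences that extend the run along $v$ are determined by its last location, the set of active clocks, and the type of $(X,v)$, where $X$ lists the last reset times of the active clocks.

### 2.2 Moves

For a phase $c$, let $u\setminus c$ be the tuple of instants of $u$ whose phase is not $c$. A *$c$-move after $u$* is a pair $(v,v')$ of continuations of $u$ with

$$(u\setminus c,\,v)\cong(u\setminus c,\,v').$$

The following is immediate.

> **(E)** If $(v,v')$ is a $c$-move, and every instant of $u$ of phase $c$ precedes all instants of $v$ and $v'$ by more than $K$, then $uv\sim_Kuv'$.

**Lemma 1.** Let $S$ be a set of instants of $u$, and let $v,v'$ be continuations of $u$ with $(S,v)\cong(S,v')$. There is a sequence $v=v_0,\dots,v_q=v'$ such that:

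* each consecutive pair is a $c$-move for some phase $c$ not occurring in $S$;
* each instant of each $v_i$ lies between the corresponding instants of $v$ and $v'$.

For rational inputs, the sequence is computable in time polynomial in their bit length and total duration.

*Proof.* Put $v_\lambda=(1-\lambda)v+\lambda v'$ for $\lambda\in[0,1]$. By convexity, the type of $(S,v_\lambda)$ is constant. So the partition of the positions of $v_\lambda$ by phase does not depend on $\lambda$, and positions in one class move at the same speed. A class that moves never has a phase of $S$.

Call $\lambda$ *critical* if $\lambda\in\{0,1\}$ or some moving class of $v_\lambda$ has a phase of $u$. There are polynomially many critical values. Strictly between consecutive ones, the type of $uv_\lambda$ is constant. Any two continuations from such an interval form a $c$-move for any $c$.

It remains to connect $v_\lambda$, for critical $\lambda$, to $v_\mu$ for nearby $\mu$. Let $d$ be the least positive distance between integer translates of instants of $uv_\lambda$. Choose $\mu$ so that every instant moves by less than $d/3$. Shift the moving classes one at a time.

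Shifting the class that has phase $c$ in $v_\lambda$ changes only comparisons with instants of $u$ of phase $c$. Every instant has its value from $v_\lambda$ or from $v_\mu$, so it is at least $\operatorname{end}(u)$. Each shift is therefore a $c$-move. ∎

### 2.3 Schemes

Fix $h\in\mathbb N$. A *frame* is a pair $(M,e)$, where $M\subseteq[e-h,e]$ is a finite set of *marks* with distinct phases. Marks play the role of reset times, and $e$ is the current time. The *shape* of the frame is the type of $(M,e)$.

For $t\ge e$, the *guard of $t$* lists the comparisons of $t-x$ with $0,\dots,h$, for all $x\in M$. The set of possible guards depends only on the shape, and has size at most $2|M|(h+1)+1$. A mark $x$ is *live at $t$* if $t-x\le h$. Put

$$M\oplus t=\{x\in M:t-x\notin\mathbb Z\}\cup\{t\},\qquad M^t=\{x\in M\oplus t:t-x\le h\}.$$

> **(F)** The shape and the guard determine which marks form the live set $S$, and the type of $(S,t)$. Hence they determine the shape of $(M^t,t)$.

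An *$h$-scheme* has finitely many states, each with a shape and an output in $\{0,1\}$. The initial state has the shape of $(\emptyset,0)$ or $(\{0\},0)$. For each state, letter and possible guard, the scheme specifies a subset $N\subseteq M^t$, by its positions, and a target state with the shape of $(N,t)$.

The run on a word is the resulting sequence of states $p_i$ and frames $(M_i,t_i)$. The output of the last state decides acceptance. By the definition of $\oplus$, **each mark is the last instant of its phase in the prefix read so far**.

**Lemma 2.** An $h$-scheme with $s$ states and at most $r$ marks per frame converts to an equivalent DTA with $r$ clocks, constants at most $h$, and at most $r!\,s$ locations.

*Proof.* A location consists of a state and an injective assignment of clocks to the positions of its marks. The clock assigned to $x$ was last reset at $x$, so the guards of the scheme are ordinary guards. If $t\in N$, assign to $t$ the first clock not used by $N\setminus\{t\}$, and reset it. Such a clock exists because $|N|\le r$. ∎

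### 2.4 Records

Fix a DTA with parameters $n,k,K$. Let $e=\operatorname{end}(u)$, and let $M\subseteq[e-K,e]$ have at most $k$ elements. The *record* of $(u,M)$ consists of the location reached on $u$, the set of active clocks, and the type of $(X,M,e)$, with $X$ as in (D).

A record is a location together with a region on $k+|M|$ clocks. Since $\rho(2k,K)\le4^k\rho(k,K)^2\le\rho(k,K)^3$, the number of records is at most

$$n\sum_{j=0}^k\rho(k+j,K)\le2n\rho(2k,K)\le2R^3.\tag{1}$$

## 3. The canonical automaton

Let $L$ be $K$-invariant, and use frames with $h=K$.

A phase $c$ is *memorable after $u$* if some $c$-move $(v,v')$ has $L(uv)\ne L(uv')$. By (E), a memorable phase occurs in $u$ within distance $K$ of $\operatorname{end}(u)$. Let $\operatorname{mem}(u)$ consist of the last instant in $u$ of each memorable phase. Then $(\operatorname{mem}(u),\operatorname{end}(u))$ is a frame, called the *frame of $u$*.

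**Definition.** $u\approx_Lu'$ if some rescaling $\pi$ maps the frame of $u$ to the frame of $u'$ and satisfies $L(uv)=L(u'\pi(v))$ for every continuation $v$ of $u$.

This is an equivalence relation, and it does not depend on $K$.

Call a set $S$ of instants of $u$ *sufficient* if $(S,v)\cong(S,v')$ implies $L(uv)=L(uv')$, for all continuations $v,v'$ of $u$.

**Lemma 3.**

(a) Let $S$ be a set of instants of $u$, and let $v,v'$ be continuations with $(S,v)\cong(S,v')$. Suppose each $x\in\operatorname{mem}(u)$ either has a phase of $S$ or precedes all instants of $v,v'$ by more than $K$. Then $L(uv)=L(uv')$.

(b) $S$ is sufficient if and only if its phases include all memorable phases.

(c) $\operatorname{mem}(u(a,t))$ is the least subset of $\operatorname{mem}(u)^t$ that is sufficient for $u(a,t)$.

*Proof.* (a) Apply Lemma 1. A $c$-move in the resulting sequence preserves membership by definition if $c$ is not memorable, and by (E) if it is.

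(b) One direction follows from (a). Conversely, if $c$ is not a phase of $S$, then every $c$-move preserves the type over $S$. So if $S$ is sufficient, $c$ is not memorable.

(c) Suppose $(v,v')$ witnesses that $c$ is memorable after $u(a,t)$, and that $c$ is not the phase of $t$. Then $((a,t)v,(a,t)v')$ witnesses that $c$ is memorable after $u$. Its last instant is the same in both words, and is within $K$ of $t$. Thus $\operatorname{mem}(u(a,t))\subseteq\operatorname{mem}(u)^t$. The latter set has distinct phases, so (b) finishes the proof. ∎

By (b), if one rescaling witnesses $u\approx_Lu'$, then so does every rescaling between their frames.

**Lemma 4.** Suppose $u\approx_Lu'$, and $t,t'$ have the same guard in the respective frames. Then $u(a,t)\approx_Lu'(a,t')$. The marks of these two words occupy the same positions in $\operatorname{mem}(u)^t$ and $\operatorname{mem}(u')^{t'}$.

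*Proof.* Let $\pi$ witness $u\approx_Lu'$, and let $S,S'$ be the live sets. By (F), some rescaling $\sigma$ maps $(S,t)$ to $(S',t')$.

Let $v$ be a continuation from $t$. The continuations $\pi((a,t)v)$ and $(a,t')\sigma(v)$ of $u'$ have the same type over $S'$. Both start more than $K$ after every mark outside $S'$. Lemma 3(a) gives

$$L(u(a,t)v)=L(u'\pi((a,t)v))=L(u'(a,t')\sigma(v)).$$

Therefore $\sigma$ matches the sufficient subsets of $\operatorname{mem}(u)^t$ with those of $\operatorname{mem}(u')^{t'}$. By Lemma 3(c), it maps the frame of $u(a,t)$ to the frame of $u'(a,t')$. ∎

### Proof of Theorem A

**Characterization.** Suppose a DTA with parameters $n,k,K$ recognizes $L$. Then $L$ is $K$-invariant. By (D), the last reset times of its clocks form a sufficient set. Hence

$$|\operatorname{mem}(u)|\le k.\tag{2}$$

If $(u,\operatorname{mem}(u))$ and $(u',\operatorname{mem}(u'))$ have the same record, then by (D) a rescaling between the recorded tuples witnesses $u\approx_Lu'$. By (1), the index is at most $2R^3$.

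Conversely, suppose the index is finite, and take the least $K$ for which $L$ is $K$-invariant. Give the class of $u$ the shape of its frame and the output $L(u)$. Start in the class of the empty word. On reading $(a,t)$, keep the marks $\operatorname{mem}(u(a,t))$ and go to the class of $u(a,t)$.

Lemmas 3(c) and 4 show that this defines a $K$-scheme. By induction, its run on $u$ ends in the class of $u$ with the frame of $u$. It therefore recognizes $L$. Let $A_L$ be its conversion by Lemma 2.

**Item 1.** Take any scheme for $L$. Its marks after $u$ form a sufficient set, and each is the last instant of its phase. So $\operatorname{mem}(u)$ is the least sufficient subset of these marks.

Suppose $u,u'$ reach the same state, and let $\pi$ be a rescaling between the two frames reached. Then $L(uv)=L(u'\pi(v))$ for all $v$. Thus $\pi$ matches sufficient subsets, and maps $\operatorname{mem}(u)$ to $\operatorname{mem}(u')$. Hence $u\approx_Lu'$.

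**Item 2.** $A_L$ has $\max_u|\operatorname{mem}(u)|$ clocks, which is optimal by (2). Its constants are at most the least $K$ for which $L$ is $K$-invariant. No TA for $L$ can have a smaller maximal constant.

**Item 3.** Let $A$ be a DTA for $L$ with constants at most $K$. Whether two configurations of $A$ accept the same continuations is a reachability question in the region graph of $A\times A$. This graph has at most $R^3$ vertices.

To compute $\operatorname{mem}(u)$, fix a phase $c$ of $u$. Let $u_\delta$ be obtained by moving the instants of phase $c$ back by $\delta$. We claim that $c$ is memorable if and only if, for some $\delta\ge0$, we have $u_\delta\cong u$ and some continuation of $u$ distinguishes $u_\delta$ from $u$.

Indeed, a $c$-move has the form $(\pi(v'),v')$, where $\pi$ fixes $u\setminus c$. Then $\pi(u)=u_\delta$ for some $\delta$, and $L(uv')=L(u_\delta\pi(v'))$. Exchanging the two continuations if necessary makes $\delta\ge0$. Conversely, suppose $\pi(u)=u_\delta$ with $\delta\ge0$, and $v$ distinguishes the two words. Then $\pi^{-1}(v)$ is a continuation of $u$, and the $c$-move $(v,\pi^{-1}(v))$ changes membership.

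The admissible $\delta$ form an interval. It splits into polynomially many subintervals on which the region of the pair of configurations at time $\operatorname{end}(u)$ is constant. So polynomially many reachability tests compute $\operatorname{mem}(u)$. One further test decides $u\approx_Lu'$, after rescaling one frame onto the other.

Now, for $h=0,1,\dots,K$, build the $h$-scheme by breadth-first search, with one normalized representative per class. Abandon $h$ if the required marks are not contained in $M^t$, or if the result is not equivalent to $A$. Each search visits at most $2R^3$ classes. The first success is at $h=K_L$ and yields $A_L$. ∎

**The dependence on $R$ is necessary.** Take one location with a loop $a_i$ resetting clock $x_i$ for each $i\le k$, and a loop $a_0$ resetting nothing. Add transitions $b_i$, guarded by $x_i=K$, to an accepting location. Every valuation in $(0,K)^k$ is reachable, and its residual determines the times at which the $b_i$ are accepted. Different regions therefore give different classes. The index is at least $k!K^k$, which is $R^{\Omega(1)}$ for $K\ge2$. So any algorithm that outputs $A_L$ needs time $R^{\Omega(1)}$ in the worst case.

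## 4. Late continuations

In this section, $f$ is any function on timed words that depends only on their type.

A *marked word* is a pair $(u,M)$, where $M$ is a nonempty set of instants of $u$ with distinct phases. Its *grid* is $M+\mathbb Z$. Let $\lfloor s\rfloor_M$ be the largest grid point that is at most $s$, and $\lceil s\rceil_M$ the smallest that is at least $s$. The *anchor* of $s$ is the mark with the phase of $\lfloor s\rfloor_M$.

A real $s$ is **late** for $(u,M)$ if $[s,\lceil s\rceil_M)$ contains no point with a phase of $u$. In particular, grid points are late. A continuation is late if all its instants are.

A *late version* of a continuation $v$ of $u$ is a late continuation $\hat v$ with $(M,\hat v)\cong(M,v)$. One always exists. Apply

$$s\mapsto\lceil s\rceil_M-\eta\,(\lceil s\rceil_M-s),$$

where $\eta>0$ is smaller than every positive distance between integer translates of instants of $u$. This map is strictly increasing, commutes with adding $1$, fixes the grid, and never decreases its argument.

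Let $r$ be an integer translate of an instant of $u$. Let $s$ be an instant of $v$, and $\hat s$ its counterpart in a late version.

> **(★)** If $r=\lfloor r\rfloor_M$, then $r$ compares with $\hat s$ as it does with $s$. Otherwise $r<\hat s$ when $\lfloor r\rfloor_M<s$, and $r>\hat s$ when $\lfloor r\rfloor_M\ge s$.

To see this, note that $s$ and $\hat s$ have the same position relative to the grid. This settles every case except when $r$ and $s$ lie in the same open grid interval. In that case lateness gives $r<\hat s$.

**Lemma 5.** Let $X$ be a tuple of instants of $u$.

(a) The type of $(X,M,\hat v)$ is determined by the types of $(X,M)$ and $(M,v)$.

(b) Let $\hat v,\check v$ be late versions of $v$ for $(u,M)$ and $(u,N)$ respectively. If $\lfloor r\rfloor_M=\lfloor r\rfloor_N$ for all $r\in X$, then $(X,\hat v)\cong(X,\check v)$.

*Proof.* In both parts, (★) determines all comparisons between integer translates of $X$ and the late version. The remaining comparisons are given. ∎

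Define

$$[u,M](v)=f(u\hat v).$$

By Lemma 5(a), this is well defined and **depends only on the types of $(u,M)$ and $(M,v)$**.

**Lemma 6.** Let $t\ge\operatorname{end}(u)$ be late for $(u,M)$, and put $u'=u(a,t)$.

(a) If $\emptyset\ne N\subseteq M\oplus t$ and $v$ is late for $(u',N)$, then $(a,t)v$ is late for $(u,M)$.

(b) $[u,M]((a,t)v)=[u',M\oplus t](v)$ for every continuation $v$ from $t$.

*Proof.* (a) Let $s$ be an instant of $v$, and put $b=\lceil s\rceil_{M\oplus t}$. Since $b\le\lceil s\rceil_N$, the interval $[s,b)$ contains no phase of $u$. Either $b=\lceil s\rceil_M$, or $b$ is an integer translate of $t$. In the second case, $[b,\lceil s\rceil_M)$ contains no phase of $u$, because $t$ is late.

(b) Let $\hat v$ be a late version of $v$ for $(u',M\oplus t)$. By (a), $(a,t)\hat v$ is a late version of $(a,t)v$ for $(u,M)$. Both sides equal $f(u(a,t)\hat v)$. ∎

## 5. Learning

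Take $f=L$. A membership query returns $L(w)$. An equivalence query either accepts a DTA or returns a word with rational timestamps that the DTA misclassifies. Each value $[u,M](v)$ costs one membership query.

### 5.1 The algorithm

The learner keeps a guess $h$ for the maximal constant, initially $0$. If it finds $w\sim_hw'$ with $L(w)\ne L(w')$, it increases $h$ by one and restarts. Thus always $h\le K_L$.

A *node* is a marked word $p=(u,M)$ such that $(M,\operatorname{end}(u))$ is a frame. A *test* consists of a frame $(M',e')$ and a continuation $v$ from $e'$. If a node and a test have the same shape, define

$$p\langle M',v\rangle=[u,M](\pi(v)),$$

where $\pi$ is any rescaling from $(M',e')$ to $(M,\operatorname{end}(u))$. The choice of $\pi$ does not matter.

The learner stores a finite set of tests, initially empty. Two nodes are *similar* if they have the same shape and agree on all stored tests of that shape. The learner also stores a set of pairwise dissimilar nodes, called *states*. Initially the only state is $p_0=(0,\{0\})$, the empty word with its start marked. Nothing is removed until a restart.

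For each state $(u,M)$, letter $a$ and possible guard, fix a late instant $t^*\ge\operatorname{end}(u)$ with that guard. We can take $t^*\le\operatorname{end}(u)+h+2$. Put $u'=u(a,t^*)$.

A *certificate* for this transition is a pair $(N,x)$, with $x\in N\subseteq M^{t^*}$ and $|N|\ge2$, for which the learner has recorded that

$$[u',N]\ne[u',N\setminus\{x\}].$$

Initially there are none.

**Building a hypothesis.** Process every transition as follows, including those of newly added states.

1. Start with $N_0=M^{t^*}$. While the current set $N$ has at least two elements, and some $x\in N$ has no certificate $(N,x)$, delete the least such $x$. This gives a chain $N_0\supset\dots\supset N_j$.
2. If $(u',N_j)$ is similar to no state, add it as a state.
3. Let the transition keep $N_j$ and go to the unique state similar to $(u',N_j)$.

Give each state $(u,M)$ the output $L(u)$, and start in $p_0$. This defines an $h$-scheme $H$. Convert it by Lemma 2 and ask an equivalence query.

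If there is a counterexample, process it by Lemma 8 below and build a new hypothesis. Otherwise, compute $A_L$ from the hypothesis by Theorem A(3).

### 5.2 There are few states

**Lemma 7.** If $L$ has a DTA with $k\ge1$ clocks and region bound $R$, then every state has at most $k$ marks, and there are at most $2R^3$ states.

*Proof.* Let $(N,x)$ be a certificate for $u'$, and let $X$ list the last reset times of the DTA after $u'$. Suppose $x$ is the anchor, with respect to $N$, of no element of $X$. Then $\lfloor r\rfloor_N=\lfloor r\rfloor_{N\setminus\{x\}}$ for all $r\in X$. Lemma 5(b) and (D) give $[u',N]=[u',N\setminus\{x\}]$, a contradiction.

A state with at least two marks is created only when each of its marks has a certificate. Each mark then anchors one of the $k$ reset times. So there are at most $k$ marks.

Since $h\le K_L\le K$, every state has a record. By Lemma 5(a) and (D), two nodes with the same record have the same shape and agree on every test. Distinct states therefore have distinct records, and (1) applies. ∎

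This bound also counts the states created from wrong guesses about which marks to keep. The learner therefore never needs to backtrack over resets.

### 5.3 Every counterexample gives progress

**Lemma 8.** From a counterexample, the learner obtains in polynomial time a new certificate, a new state, or a proof that $L$ is not $h$-invariant.

*Proof.* Shorten all delays above $h+1$ to $h+1$. This does not change the answer of $H$. If it changes the answer of $L$, then $L$ is not $h$-invariant and we are done.

Otherwise, let $w$ be the shortened counterexample, of length $m$. Let $w_i$ be its prefix of length $i$, and let $p_i,M_i$ be the state and marks of $H$ after $w_i$. A *discrepancy at $i$* is a continuation $v$ of $w_i$ with

$$L(w_iv)\ne p_i\langle M_i,v\rangle.$$

The empty continuation is a discrepancy at $m$. There is no discrepancy at $0$, because every continuation is late for $p_0$. It therefore suffices to turn a discrepancy $v$ at $i+1$ into either one of the three promised outcomes or a discrepancy at $i$.

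Write $w_{i+1}=w_i(a,t)$. Rescale $p_i=(u,M)$, together with the data of the transition taken, so that $M=M_i$ and $\operatorname{end}(u)=\operatorname{end}(w_i)$. Let $t^*$, $u'$ and $N_0,\dots,N_j$ be these data.

The instants $t$ and $t^*$ have the same guard, and so the same live set $S$. By (F), some rescaling $\sigma$ fixes $S$ and maps $t$ to $t^*$. It maps $M_{i+1}$ to $N_j$. Put $v^*=\sigma(v)$, and query the sequence of values

$$L(w_i(a,t)v),\quad [u,M]((a,t)v),\quad [u',N_0](v^*),\ \dots,\ [u',N_j](v^*),\quad p_{i+1}\langle N_j,v^*\rangle.$$

The last value equals $p_{i+1}\langle M_{i+1},v\rangle$, so it differs from the first. Hence two consecutive values differ.

*Case 1: the first two differ.* Then $(a,t)v$ is a discrepancy at $i$.

*Case 2: $[u',N_l](v^*)\ne[u',N_{l+1}](v^*)$.* This gives a certificate for the mark deleted from $N_l$. It is new, since otherwise that mark would not have been deleted.

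*Case 3: the last two differ.* Store the test with frame $(N_j,t^*)$ and continuation $v^*$. The node $(u',N_j)$ was similar only to the state $p_{i+1}$. It is now similar to no state, so add it as a new state.

*Case 4: the second and third differ.* Let $\hat v$ be a late version of $v^*$ for $(u',N_0)$. Put

$$y=(a,t)v,\qquad y'=(a,t^*)\hat v.$$

By Lemma 6(a), $y'$ is late for $(u,M)$. The third value is therefore $L(uy')=[u,M](y')$, and so $[u,M](y)\ne[u,M](y')$.

Since $S\cup\{t^*\}\subseteq N_0+\mathbb Z$, we have $(S,y)\cong(S,y')$. Apply Lemma 1 to $y,y'$ as continuations of the *actual prefix* $w_i$, and evaluate $[u,M]$ along the resulting sequence. We find a $c$-move $(z,z')$ after $w_i$, with $c$ not a phase of $S$, such that

$$[u,M](z)\ne[u,M](z').\tag{3}$$

The set $M$ consists of instants of $w_i$, and $[u,M]$ depends only on the type over $M$. So $c$ must be the phase of a mark $x\in M\setminus S$.

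Both $t$ and $t^*$ exceed $x+h$, and hence so do all instants of $z$ and $z'$. Moreover, $x$ is the last instant of phase $c$ in $w_i$. By (E), $w_iz\sim_hw_iz'$.

Query these two words. If the answers differ, $L$ is not $h$-invariant. If they agree, then by (3) one of $z,z'$ is a discrepancy at $i$.

*Running time.* There are at most $m$ steps. The discrepancy at $i$ has $m-i$ letters. It starts at most $h+2$ after $\operatorname{end}(w_i)$ and has the same type as $(a,t)v$. So its duration, measured from the end of the prefix, grows by at most $h+3$ per step. Being a discrepancy depends only on the type of the prefix followed by the continuation, so we normalize this word after each step. All durations and bit lengths then stay polynomial, and Lemma 1 runs in polynomial time. ∎

### Proof of Theorem B

There are at most $K+1$ values of $h$. For each of them:

* there are at most $2R^3$ states, by Lemma 7;
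* each state has at most $|\Sigma|(2k(K+1)+1)$ transitions;
* each transition has at most $(k+1)2^{k+1}$ certificates.

We have $K+1\le R$ and $k^22^k(K+1)=O(R)$. By Lemma 8, the learner stops after $O(|\Sigma|R^5)$ equivalence queries.

Each new state extends an earlier one by one letter, with delay at most $h+2$. So the states, stored in normalized form, have polynomial size. There are no more tests than states, and the tests have polynomial size by Lemma 8. Each hypothesis has at most $2k!R^3$ locations and is built in polynomial time. Its region bound is polynomial in $R$, so the final computation of $A_L$ is polynomial too.

Finally, apply Lemma 7 to a DTA with $\max(1,k_L)$ clocks. This bounds the number of clocks of every hypothesis. Its constants are at most $h\le K_L$. ∎

## 6. Weighted and unambiguous automata

A *weighted TA* has rational initial, transition and final weights. Its value $f(w)$ is the sum, over all runs on $w$, of the products of their weights. Equivalence reduces to testing $f\equiv0$, by taking a disjoint union and negating the final weights of one automaton.

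Clearing denominators multiplies each $f(w)$ by a nonzero number. So fix an integer-weighted TA with $n$ locations, $k$ clocks and constants at most $K$, where $K\ge1$.

### 6.1 A linear relation

**Lemma 9.** Let $(u,M)$ be a marked word with $|M|=2k+2$. Let $D\subseteq M$ consist of every second mark in the cyclic order of phases. Then, for every continuation $v$ of $u$,

$$\sum_{J\subseteq D}(-1)^{|J|}\,[u,M\setminus J](v)=0.$$

*Proof.* Group the terms of the sum by the run taken on $u$. Fix such a run, and let $X$ list its $k$ last reset times. Since $|D|=k+1$, some $x\in D$ anchors no element of $X$ with respect to $M$.

Let $r\in X$ have anchor $y$. If $y\notin J$, then $\lfloor r\rfloor_{M\setminus J}=\lfloor r\rfloor_M$. If $y\in J$, then $\lfloor r\rfloor_{M\setminus J}$ is the point of $M+\mathbb Z$ immediately before $\lfloor r\rfloor_M$, because the mark of that point is not in $D$. In either case the value does not depend on whether $x\in J$.

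By Lemma 5(b) and (D), the extensions of the run have the same total weight for $J$ as for $J\mathbin\triangle\{x\}$. These contributions have opposite signs and cancel. ∎

Define *thin* marked words inductively. The word $(0,\{0\})$ is thin. If $(u,M)$ is thin, then so is $(u(a,t),N)$ whenever:

* $t$ is late for $(u,M)$, and $\operatorname{end}(u)\le t\le\operatorname{end}(u)+K+1$;
* $t\in N\subseteq M\oplus t$ and $|N|\le2k+1$.

The last instant of a thin word is always marked. Thin words play the role that half-integral words play in [10].

**Lemma 10.** If $f\not\equiv0$, then $f(u)\ne0$ for some thin $(u,M)$.

*Proof.* We maintain a thin $(u,M)$ and a continuation $v$ with $[u,M](v)\ne0$. All delays of $v$, including the first, will be at most $K+1$. Such a pair exists with $(u,M)=(0,\{0\})$, by shortening the long delays of a word with nonzero value.

If $v$ is empty, then $f(u)\ne0$ and we are done. Otherwise, replace $v$ by a late version. The bound on delays is preserved because $\operatorname{end}(u)\in M$. Write $v=(a,t)v'$ and $u'=u(a,t)$. By Lemma 6(b), $[u',M\oplus t](v')\ne0$.

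If $|M\oplus t|\le2k+1$, take $N=M\oplus t$. Otherwise $|M\oplus t|=2k+2$. Choose $D$ in Lemma 9 so that $t\notin D$. The term for $J=\emptyset$ is nonzero, so the term for some $J\ne\emptyset$ is nonzero too. Take $N=(M\oplus t)\setminus J$.

In both cases $(u',N)$ is thin and $[u',N](v')\ne0$. Continue with the shorter continuation $v'$. ∎

### 6.2 Reduction to a finite weighted automaton

Describe a step in the construction of a thin word by a symbol $(a,j,I)$. With $e=\operatorname{end}(u)$, the index $j$ specifies the grid point or open grid interval of $[e,e+K+1]$ that contains $t$. The set $I$ specifies the retained marks by their positions in cyclic order, starting from $t$.

These symbols form an alphabet $\Gamma$ of size $|\Sigma|K\,2^{O(k+1)}$. By Lemma 5(a), a valid sequence $\gamma\in\Gamma^*$ determines the type of a thin word $(u,M)$. Put $g(\gamma)=f(u)$, and put $g(\gamma)=0$ for invalid sequences. By Lemma 10, $f\equiv0$ if and only if $g\equiv0$.

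**Lemma 11.** The function $g$ is computed by a finite weighted automaton with at most $d=2n\rho(3k,K)$ states. Its weights are computable in polynomial space.

*Proof.* For a thin $(u,M)$ ending at $e$, put $M^\circ=(M+\mathbb Z)\cap(e-1,e]$. This set contains $e$ and generates the same grid as $M$.

The *abstract state* of a run on $u$ consists of its location, its set of active clocks, and the type of $(X,M^\circ)$, with $X$ as in (D). This is a location together with a region on at most $3k$ clocks. So there are at most $d$ abstract states.

The abstract state determines whether a symbol $(a,j,I)$ is valid. If it is, then $j$ determines the type of $(M^\circ,t)$, and (★) determines the type of $(X,M^\circ,t)$. This determines which transitions of the TA are enabled. Together with $I$, it determines the next abstract state for each of them.

Weight each abstract transition by the sum of the weights of the TA transitions that induce it. Initial and final weights are inherited. By induction, the vector reached on $\gamma$ gives, for each abstract state, the total weight of the runs on $u$ that have that abstract state. So the automaton computes $g$.

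All these operations act on integer parts and orderings of $O(k+1)$ numbers, and need only polynomial space. ∎

### Proof of Theorem C

**Weighted TAs.** Let $\alpha$, $(T_b)_{b\in\Gamma}$ and $\beta$ be the initial vector, transition matrices and final vector from Lemma 11. A weighted automaton with at most $d$ states is identically zero if and only if it vanishes on words shorter than $d$ [15]. Thus $g\equiv0$ if and only if, for every $l<d$,

$$\sum_{\gamma\in\Gamma^l}g(\gamma)^2=(\alpha\otimes\alpha)\Bigl(\sum_{b\in\Gamma}T_b\otimes T_b\Bigr)^{l}(\beta\otimes\beta)=0.$$

Integer matrix powering with a unary exponent is in logspace-uniform $\mathrm{NC}^2$ [9]. It is therefore computable in space $O(\log^2s)$ on inputs of size $s$ [7]. Here $s$ is at most exponential in the size of the TA, and every input bit can be recomputed in polynomial space. So the test is in PSPACE.

For fixed $k$ and unary $K$, the matrices have polynomial size and are constructed in polynomial time. The test then takes polynomial time.

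**Inclusion, universality and equivalence.** Let $\#_A(w)$ be the number of accepting runs of $A$ on $w$. If $\#_B\le r$ everywhere, then

$$f=\#_A\cdot\prod_{i=1}^r(i-\#_B)$$

is nonzero exactly on $L(A)\setminus L(B)$. Each factor is computed by a weighted TA. Their synchronous product, on disjoint sets of clocks, computes $f$.

The product has $k_A+rk_B$ clocks. Its locations and transitions have polynomial-size descriptions and can be enumerated in polynomial space. So the preceding test applies without writing the product down. For fixed $r$, the product has polynomial size. Universality and equivalence reduce to inclusion.

**Register automata.** The weighted register automata of [5] do not guess, so their $k$ registers hold only data already read. Equality atoms are the special case in which the order is not used. For ordered atoms, we may assume that all data lie in $(0,1)$.

Represent data $d_1,\dots,d_m$ by the instants $t_0=0$ and $t_i=i+d_i$. The type of this timed word corresponds exactly to the order type of the data. Keep the mark $0$ permanently, in place of the last instant. Late versions then have the same form, with $t_i\in(i,i+1)$.

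The extensions of a run along $v$ depend only on its control state, on which registers are nonempty, and on the type of $(0,X,v)$. Here $X$ lists at most $k$ instants that carry the register contents. This replaces (D), and Lemma 9 holds with the same proof. Lemma 10 follows by choosing $D$ with $0\notin D$; no bound on delays is needed.

In Lemma 11, an abstract state is now a control state together with the order type of the registers and of the phases of at most $2k+1$ marks. A symbol gives the input label, the position of the next datum among these phases, and the marks to keep. By (★), this determines the position of the datum among the registers. The finite automaton again has exponential size and weights computable in polynomial space. So the same test applies.

**Hardness.** Emptiness of TAs is PSPACE-hard [1]. Give every transition its own letter. The resulting TA is deterministic, and it is empty exactly when the original is. It has at most one conjunctive guard per location and letter, so it can be completed and complemented in polynomial time. Thus universality is PSPACE-hard already for DTAs, which gives the lower bounds in items 1–3. The lower bound in item 4 holds already for deterministic register automata, as noted in [5]. ∎
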